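# The spectral type of the Hilbert transform between two measurable sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the truncated Hilbert transform $A=1_EH1_J$ for arbitrary measurable sets $E,J\subset\mathbb R$, which may overlap. We bound its spectral multiplicities by two geometric invariants, and we determine its spectral type whenever $E\triangle J$ is a finite union of intervals. For disjoint multi-intervals we decide which arrangements can carry embedded eigenvalues, and we find the exact maximal multiplicity. Infinitely many embedded eigenvalues can occur, but almost every configuration has none. For generic measurable sets the spectrum is singular continuous.

## 1. Introduction

Let
$$Hf(x)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{f(t)}{x-t}\,dt,\qquad A=1_EH1_J:L^2(J)\to L^2(E),\qquad B=A^*A .$$
This operator governs tomography with incomplete data. Let $T$ be the part of $|A|=B^{1/2}$ in the open interval $(0,1)$. We have $T=|A|$ unless $E\subsetneq J$ or $E^c\subsetneq J$, when $0$ or $1$ may also be an eigenvalue (see §2). Sets are taken modulo null sets. A *multi-interval* is a finite union of intervals.

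### Previous results

- For $E=J$ the spectrum is absolutely continuous and its multiplicity is known, by work of Koppelman–Pincus [KP], Rosenblum [R] and others. This also covers $E=J^c$.
- Pairs of single intervals were treated using commuting differential operators [AK, KT], and separated multi-intervals using a Riemann–Hilbert problem [BKT1].
- For $E=-J\subset(0,\infty)$, the operator $|A|$ is equivalent to a positive Hankel operator, and the multiplicity bounds of Megretskii–Peller–Treil [MPT] apply. See also [P].
- Bertola, Katsevich and Tovbis [BKT2] treated disjoint multi-intervals with $N$ common endpoints. The absolutely continuous spectrum has multiplicity $N$, and there is no singular continuous spectrum. Embedded eigenvalues, if any, have finite multiplicity and can accumulate only at $0$.
- If moreover $E\cup J$ is an interval, the same authors and Blackstone showed that there are at most finitely many eigenvalues [BBKT2].

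Both [BKT2] and [BBKT2] leave open whether embedded eigenvalues exist. The introduction of [BBKT1] anticipates infinitely many when touching sets also have separated pieces. The problem is posed for overlapping multi-intervals in [BBKT1], and for measurable sets in [BKT2].

### New results

We work on the circle $\widehat{\mathbb R}=\mathbb R\cup\{\infty\}$. Let $\partial S$ be the set of points all of whose neighbourhoods meet both $S$ and $S^c$ in positive measure. The set of *double points* is
$$\mathcal D=\partial E\setminus\partial(E\triangle J)=\partial J\setminus\partial(E\triangle J),\qquad N=\#\mathcal D\in\{0,1,\dots,\infty\}.$$
Near a double point, either $E=J$ or $E=J^c$. For multi-intervals, the double points are the common endpoints.

A measurable set $\Sigma$ is a *separator* if $\Sigma=E$, or $\Sigma=J$, or $E\subset\Sigma\subset J^c$. Every separator satisfies $\mathcal D\subset\partial\Sigma$. Put
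$$M=\min_\Sigma\#(\partial\Sigma\setminus\mathcal D)\le\#\partial(E\triangle J).$$
For disjoint multi-intervals, $M$ is the number of *mixed gaps*. These are the components of $\widehat{\mathbb R}\setminus(E\cup J)$ with $E$ on one side and $J$ on the other.

**Theorem 1.** *Let $E,J$ be arbitrary measurable sets.*

*(a) The absolutely continuous multiplicity of $T$ satisfies $N\le n_{ac}(s)\le N+M$ for a.e. $s\in(0,1)$.*

*(b) If $M<\infty$, the singular part of $T$ (point and singular continuous) has multiplicity at most $\frac12(M-N)_+$. In particular, $T$ is then purely absolutely continuous whenever $N\ge M$.*

*(c) If some double point is a limit of other double points, then $T$ is purely absolutely continuous, whatever the sets look like elsewhere.*

For example, $|A|$ is purely absolutely continuous whenever $E,J$ partition an interval into two sets of positive measure. Indeed, then $M\le1\le N$, or else $M\le2$ and $N=\infty$. So the finitely many eigenvalues allowed in [BBKT2] do not exist.

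**Theorem 2.** *Let $E,J$ be measurable and suppose $\partial(E\triangle J)$ is finite. Then*
$$T\cong\big(\text{multiplication by }s\text{ on }L^2((0,1);\mathbb C^N)\big)\oplus T_{pp},$$
*where $\mathbb C^\infty=\ell^2$. The operator $T_{pp}$ is pure point, with finitely many eigenvalues in each compact subset of $(0,1)$, each of multiplicity at most $\frac12(M-N)_+$.*

This covers all pairs of multi-intervals, with arbitrary overlaps. The *pattern* of such a pair is the cyclic sequence of the values of $(1_E,1_J)$ on consecutive arcs.

**Theorem 3.**

*(a) For every pattern of disjoint multi-intervals with $M>N$ and every $s\in(0,1)$, some pair with this pattern has $s$ as an eigenvalue of multiplicity exactly $\frac12(M-N)$. Hence a disjoint pattern admits embedded eigenvalues if and only if $M>N\ge1$.*

*(b) For $E=[-3,-2]\cup[0,1]$ and $J=-E$ there are infinitely many embedded eigenvalues.*

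*(c) For every pattern with $N\ge1$, overlapping or not, $T$ is purely absolutely continuous for almost every choice of endpoints.*

Finally, the hypothesis of Theorem 2 cannot be relaxed to allow even one accumulation point.

**Theorem 4.** *In each of the following complete metric spaces there is a dense $G_\delta$ set on which $T$ is purely singular continuous with spectrum $[0,1]$:*

*(a) all measurable pairs $(E,J)$, with the metric $\int(1_{E\triangle E'}+1_{J\triangle J'})(1+x^2)^{-1}dx$;*

*(b) the pairs $J=[-1,0]$, $E=\bigcup_{\omega_n=1}[2^{-n-1},2^{-n}]$, parametrized by $\omega\in\{0,1\}^{\mathbb N}$.*

We do not claim that the bound in Theorem 1(b) is attained for every overlapping pattern.

**Method.** Singular spectrum is carried by generalized eigenfunctions with "zero flux", an analogue of the subordinate solutions of Gilbert and Pearson [GP]. These must vanish at every double point. A quadratic expression in such a solution then yields a Herglotz function with a forbidden zero.

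The positivity used here is related to the Lyapunov equations of [MPT, P]. The local factorization in §4 goes back to Carleman. The picture of one scattering channel per jump, used in §6, appears in [PY] and [BKT2].

## 2. Preliminaries

Write $z=x+iy$, and let $Cf(z)=\frac1\pi\int f(t)(z-t)^{-1}dt$. Subscripts $\pm$ denote boundary values from the half-planes $\mathbb C_\pm$. For $f,g\in L^2$ we use the standard identities (see [G])
$$(Cf)_\pm=Hf\mp if,\qquad CHf=\mp iCf\ \text{ in }\mathbb C_\pm,\qquad Cf\,Cg=C(fHg+gHf).\tag{1}$$
The boundary uniqueness theorem for $H^2$ gives:

**(U)** If $f$ vanishes on a set of positive measure and $Cf\equiv0$ in one half-plane, then $f=0$.

Suppose $Af=0$. If $|E\setminus J|>0$, then $(Cf)_+=0$ on $E\setminus J$, so $f=0$. If $J\subset E$, then $(Cf)^2=0$ by (1), so again $f=0$. Replacing $E$ by $E^c$ replaces $B$ by $1-B$. This proves the remark about $0$ and $1$ in §1.

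On $\mathcal H=L^2(J)\oplus L^2(E)$ define
$$K(f,g)=(A^*g,Af)=(-1_JHg,\,1_EHf).$$
Let $\mathcal H_0$ be the spectral subspace of $K$ for $(0,1)$. Then $K|_{\mathcal H_0}\cong T$, and interchanging $E$ and $J$ preserves $T$ up to unitary equivalence.

If $(f,g)\in\mathcal H_0$, then $(f,-g)$ lies in the spectral subspace for $(-1,0)$, so $\|f\|=\|g\|$. If one of $E,J,E^c,J^c$ is null, then $A$ is a partial isometry and $\mathcal H_0=0$.

**A space of Cauchy transforms.** Let $\mathcal X$ be the Hilbert space of holomorphic $\psi=(\psi_1,\psi_2):\mathbb C\setminus\mathbb R\to\mathbb C^2$ with
$$\|\psi\|_{\mathcal X}^2=\iint|\psi|^2\,|y|\,(1+|z|^2)^{-2}\,dx\,dy<\infty .$$
On bounded sets, $|\psi(z)|\lesssim\|\psi\|_{\mathcal X}|y|^{-3/2}$. The map $C:\mathcal H\to\mathcal X$, acting componentwise, is injective. It is Hilbert–Schmidt because $\|(z-\cdot)^{-1}\|_2^2=\pi/|y|$. We write $\psi^*(z)=\overline{\psi(\bar z)}$.

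For $\gamma\in SL_2(\mathbb R)$, the map $f\mapsto(cx+d)^{-1}f(\gamma x)$ is unitary and commutes with $H$ and $C$. The same formula defines a bounded operator on $\mathcal X$. We may therefore move any chosen point to $\infty$.

**Commutators.** A *cutoff* is a real smooth function $\chi$ with $\chi-\chi(\infty)$ compactly supported. Let $\tilde\chi$ be a compactly supported almost analytic extension of $\chi-\chi(\infty)$. The Cauchy–Green formula gives
$$[H,\chi]f(t)=\frac1\pi\iint\bar\partial\tilde\chi(z)\,\frac{Cf(z)}{z-t}\,dx\,dy.$$
Hence
$$[H,\chi]\text{ is trace class},\qquad\|[H,\chi]F\|\lesssim\|CF\|_{\mathcal X}.\tag{2}$$

**Boundary values.** We use the following standard facts [H, §3.1].

**(BV)** A holomorphic function $Y$ with $|Y|\lesssim|y|^{-k}$ on bounded sets has distributional boundary values $Y_\pm$. They are the usual boundary values if $Y$ is locally of class $H^1$. They converge if the functions converge pointwise under a uniform bound of this type. If $Y_+=Y_-$ on an open interval, then $Y$ continues holomorphically across it.

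Consequently, if $\operatorname{Im}Y_+\ge0$ near $x_0$, then $\liminf\operatorname{Im}Y(z)\ge0$ as $z\to x_0$ in $\mathbb C_+$. To see this, restrict the positive measure $\operatorname{Im}Y_+$ to a small interval, subtract its Herglotz integral from $Y$, and reflect.

The next lemma is a classical estimate of Domar type [D].

**Lemma 1.** *If $V\ge0$ is subharmonic near the disc $|z-z_0|\le\delta$ and $V\le|y|^{-k}$, then $V(z_0)\le c_k\delta^{-k}$.*

*Proof.* Let $(\delta-|z-z_0|)^kV(z)$ attain its maximum $L$ at $z_1$. We may assume $L>0$. On the circle about $z_1$ of radius $r=\frac12(\delta-|z_1-z_0|)$ we have $V\le2^kV(z_1)$. For small $\eta=\eta(k)$, the strip $|y|<\eta r$ contains at most a fraction $2^{-k-1}$ of this circle. So $V(z_1)\le\frac12V(z_1)+(\eta r)^{-k}$, and $L\le2(2/\eta)^k$. ∎

**The Herglotz function of a set.** For measurable $S$ put
$$m_S^\rho(z)=\exp\Big(\rho\int_S\Big(\frac1{t-z}-\frac t{1+t^2}\Big)dt\Big),\qquad m_S=m_S^1 .$$
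Then $(m_S^\rho)_+=e^{2\pi i\rho1_S}(m_S^\rho)_-$. The boundary values of $m_S$ are negative a.e. on $S$ and positive a.e. off $S$.

The function $m_S$ is holomorphic and nonzero across $\widehat{\mathbb R}\setminus\partial S$. At an isolated point of $\partial S$ it has a simple pole (left endpoint) or a simple zero (right endpoint). Both $m_S$ and $-1/m_S$ have nonnegative imaginary part in $\mathbb C_+$, so $|m_S|^{\pm1}\lesssim1/|y|$ on bounded sets.

For $|\alpha|=1-2\varepsilon$ we have $|m_S|^\alpha\le\operatorname{Re}(-im_S)^\alpha/\sin\pi\varepsilon$ in $\mathbb C_+$, and $|m_S(i)|=1$. This harmonic majorant shows that, for bounded $\operatorname{Im}\rho$,
$$\|m_S^\rho/(z\pm i)\|_{H^2(\mathbb C_\pm)}\lesssim\varepsilon^{-1/2}\quad\text{if }|\operatorname{Re}\rho|=\tfrac12-\varepsilon.\tag{3}$$

## 3. Zero-flux states

For $s\in(0,1)$, let $\mathcal N_s$ be the set of $\psi\in\mathcal X$ for which there are $F_\varepsilon\in\mathcal H$ such that, as $\varepsilon\downarrow0$,
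$$CF_\varepsilon\to\psi\ \text{ in }\mathcal X,\qquad\varepsilon^{1/2}\|F_\varepsilon\|+\varepsilon^{-1/2}\|(K-s)F_\varepsilon\|\to0.\tag{4}$$
This is a linear space. It is invariant under $\psi\mapsto\psi^*$ and contains $C\ker(K-s)$. Call $\psi$ *nondegenerate* if none of $\psi_1^*$, $\psi_2$, $\psi_2+is\psi_1$ vanishes identically in $\mathbb C_+$.

The singular part of $T$ has multiplicity at least $d$ exactly when the following holds: there are a finite singular measure $\nu\ne0$ on $(0,1)$ and an isometry $U:L^2(\nu;\mathbb C^d)\to\mathcal H_0$ intertwining multiplication by $s$ with $K$.

**Lemma 2.** *In this situation, for $\nu$-a.e. $s$ the space $\mathcal N_s$ has a $d$-dimensional subspace whose nonzero elements are nondegenerate.*

*Proof.* Since $CU$ is Hilbert–Schmidt,
$$CU\xi=\int\Psi(s)\xi(s)\,d\nu(s)\quad\text{with }\Psi\in L^2(\nu;\operatorname{Hom}(\mathbb C^d,\mathcal X)).$$
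Let $I_\varepsilon=(s-\varepsilon,s+\varepsilon)$. For $\nu$-a.e. $s$, the point $s$ is a Lebesgue point of $\Psi$ and $\nu(I_\varepsilon)/\varepsilon\to\infty$. For $\xi\in\mathbb C^d$, the vectors $F_\varepsilon=U(1_{I_\varepsilon}\xi)/\nu(I_\varepsilon)$ then satisfy (4) with $\psi=\Psi(s)\xi$.

Now consider three maps of $(f,g)\in\mathcal H_0$:
$$Cf|_{\mathbb C_-},\qquad Cg|_{\mathbb C_+},\qquad(Cg+iCA^*g)|_{\mathbb C_+}=iC(1_{J^c}Hg)|_{\mathbb C_+}.$$
All three are injective, by (U) and the equality $\|f\|=\|g\|$. For the third, note that $1_{J^c}Hg=0$ implies $\|A^*g\|=\|g\|$, which forces $g=0$.

Composed with $U$, these maps have kernels $\Psi_1(s)|_{\mathbb C_-}$, $\Psi_2(s)|_{\mathbb C_+}$ and $(\Psi_2(s)+is\Psi_1(s))|_{\mathbb C_+}$. Each kernel is injective on $\mathbb C^d$ for $\nu$-a.e. $s$. Otherwise a nonzero measurable field of null vectors would contradict the injectivity just proved. So the range of $\Psi(s)$ is the required subspace. ∎

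## 4. Local structure at double points

Let $I$ be a bounded open interval disjoint from $\partial(E\triangle J)$. Then $E=J$ on $I$ or $E=J^c$ on $I$. Put $c=\sqrt{1-s^2}$. Define $\mu>0$ and an invertible change of components in $\mathbb C_\pm$ by
$$\begin{aligned}E=J:&\quad u=\psi_1+i\psi_2,&&v=\psi_1-i\psi_2,&&e^{2\pi\mu}=\tfrac{1+s}{1-s};\\ E=J^c:&\quad u=(c\pm1)\psi_1-is\psi_2,&&v=(c\mp1)\psi_1+is\psi_2,&&e^{2\pi\mu}=\tfrac{1+c}{1-c}.\end{aligned}$$
For use in §6 we allow a source term. If $p=(p_1,p_2)$ is entire and square integrable on $\mathbb R$, put $G_p=(1_Jp_2,-1_Ep_1)\in\mathcal H$.

**Lemma 3.** *Suppose that $CF_\varepsilon\to\psi-p$ in $\mathcal X$, that $\psi\not\equiv0$, and that*
$$\varepsilon^{1/2}\|F_\varepsilon\|+\varepsilon^{-1/2}\|(K-s)F_\varepsilon-G_p\|\to0 .$$
*Then every double point $t\in I$ is isolated, and near it*
$$u=(z-t)^{\frac12+i\kappa\mu}\,Y(z),\qquad v=(z-t)^{\frac12-i\kappa\mu}\,Z(z),\tag{5}$$
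*with $Y,Z$ holomorphic. The branch cut lies along $J$, and $\kappa=\pm1$ depends only on which side of $t$ belongs to $J$. If $p=0$, then near $t$*
$$|Y|+|Z|\lesssim\|\psi\|_{\mathcal X},\qquad|\psi(z)|\lesssim\|\psi\|_{\mathcal X}|z-t|^{1/2}.\tag{6}$$
*These bounds are uniform for $s$ in compact subsets of $(0,1)$, and for bounded $t$ that stay away from the other points of $\partial E\cup\partial J$.*

*Proof.* Let $F=(f,g)\in\mathcal H$ and $e=(e_1,e_2)=(K-s)F-G_p$. The boundary values of $CF+p$ are $(a\mp if,\ b\mp ig)$, where $a=Hf+p_1$ and $b=Hg+p_2$. Here $a=sg+e_2$ on $E$, and $b=-sf-e_1$ on $J$. Up to errors $O(|e|)$, the corresponding $u,v$ have the following boundary values on $I$.

- If $E=J$: on $J$, $u_\pm=(s\pm1)(g-if)$ and $v_\pm=(s\mp1)(g+if)$. Off $J$ there is no jump.
- If $E=J^c$: on $J$, $u_\pm=(c\pm1)(a-icf)$ and $v_\pm=(c\mp1)(a+icf)$. Off $J$, $u_\pm=s(cg-ib)$ and $v_\pm=s(cg+ib)$.

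Hence, for *both* choices $\rho=\pm\frac12+i\mu$,
$$|e^{2\pi i\rho1_J}u_+-u_-|+|e^{-2\pi i\rho1_J}v_+-v_-|\lesssim|e|\quad\text{on }I.$$

Apply this to $F_\varepsilon$, and put $\rho_\varepsilon=\pm(\frac12-\varepsilon)+i\mu$. By (3), the function $m_J^{\rho_\varepsilon}u_\varepsilon$ is locally of class $H^1$, and the $L^1(I)$ norm of its jump is
$$\lesssim\varepsilon^{-1/2}\big(\|e_\varepsilon\|+\varepsilon\|F_\varepsilon\|+\varepsilon\|p\|_2\big)\to0 .$$
These functions are uniformly $O(|y|^{-2})$ on bounded sets. By (BV), their limit $m_J^\rho u$ continues holomorphically across $I$. The same argument applies to $m_J^{-\rho}v$.

One of $u,v$ is not identically zero. Dividing its two continuations shows that $m_J$ is meromorphic across $I$. Since $J=\{m_J<0\}$ a.e., the set $\partial J\cap I$ is discrete.

Near $t$ we have $\log m_J=-\kappa\log(z-t)+{}$a holomorphic function. Choosing the appropriate sign in $\rho$ for each of $u,v$ gives (5). If $p=0$, then $|Y|+|Z|\lesssim\|\psi\|_{\mathcal X}|y|^{-2}$, and Lemma 1 gives (6). ∎

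Lemmas 2 and 3 prove **Theorem 1(c)**.

## 5. Proof of Theorem 1(b)

Suppose the singular multiplicity is at least $d$, where $d\ge1$ and $d>\frac12(M-N)$. We derive a contradiction.

Choose a separator $\Sigma$ for which $P=\partial\Sigma\setminus\mathcal D$ has $M$ points. After interchanging $E$ and $J$ if necessary, one of two cases holds:

- $\Sigma=E$, and we put $\beta=1$;
- $E\subset\Sigma\subset J^c$, and we put $\beta=0$.

Fix $s$ and a subspace $\mathcal F\subset\mathcal N_s$ as in Lemma 2. By Lemma 3 all double points are isolated. So $\partial\Sigma$ is countable, and we may assume $\infty\notin\partial\Sigma$.

**Step 1: zero-flux states are pointwise proportional.** Let $e=(K-s)F$ and $\tilde e=(K-s)\tilde F$. By (1),
$$\det(CF,C\tilde F)=C(fH\tilde g+\tilde gHf-gH\tilde f-\tilde fHg)=C(\tilde F\cdot e-F\cdot\tilde e),\tag{7}$$
where the dot is the bilinear product on $\mathbb C^2$. For families satisfying (4), the last density tends to $0$ in $L^1$. Thus $\det(\psi,\tilde\psi)\equiv0$ for all $\psi,\tilde\psi\in\mathcal N_s$.

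Consequently, among the elements of $\mathcal F$ that vanish to order at least $j$ at $z=i$, the $j$th Taylor coefficients span at most a line. So some nonzero $\psi\in\mathcal F$ vanishes at $i$ to order at least $d-1$. Fix this $\psi$.

**Step 2: a quadratic expression with a sign.** In $\mathbb C_+$ put
$$q=\tfrac12(\psi_1\psi_2^*+\psi_1^*\psi_2)+i\beta s\,\psi_1\psi_1^* .$$
Since $\det(\psi,\psi^*)=0$, we have $q=\psi_1^*(\psi_2+i\beta s\psi_1)$. So $q\not\equiv0$ by nondegeneracy, and $q$ vanishes at $i$ to order at least $d-1$. Also $|q|\lesssim y^{-3}$ on bounded sets. By (6), $|q|\lesssim|z-t|$ near each $t\in\mathcal D$.

Let $q_\varepsilon\in H^1(\mathbb C_+)$ be given by the defining formula for $q$, with $CF_\varepsilon$ in place of $\psi$. Write $F_\varepsilon=(f,g)$ and $(K-s)F_\varepsilon=(e_1,e_2)$. By (1),
$$\operatorname{Im}(q_\varepsilon)_+=s\big((1-\beta)|f|^2+\beta|Hf|^2-|g|^2\big)+\operatorname{Re}(\bar fe_1-\bar ge_2).$$
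Recall that $Hf=sg+e_2$ on $E$. Up to an error tending to $0$ in $L^1$, the right side is therefore $\le0$ on $\Sigma$ and $\ge0$ off $\Sigma$.

**Step 3: a multiplier.** We construct a function $R$, meromorphic off $P$ and real on $\mathbb R$, with these properties:

- $R\le0$ on $\Sigma$ and $R\ge0$ off $\Sigma$;
- its poles on $\mathbb R\setminus P$ are simple and lie in $\mathcal D$;
- $R=O(z^2)$ at $\infty$;
- $\Phi=Rq$ is holomorphic in $\mathbb C_+$, and $\Phi(i)=0$.

If $N<\infty$, then $M+N=\#\partial\Sigma$ is even. With the appropriate sign, take
$$R=\pm(z^2+1)^{1-\frac{M-N}2}\,\frac{\prod_{a\in P}(z-a)}{\prod_{t\in\mathcal D}(z-t)}.$$
The order of $\Phi$ at $i$ is at least $d-\frac12(M-N)\ge1$.

If $N=\infty$, the zeros and poles of $m_\Sigma$ alternate on each component of $\widehat{\mathbb R}\setminus P$. So $m_\Sigma$ has infinitely many zeros in $\mathcal D$. Choose distinct zeros $t_1,\dots,t_{2M}$ and take
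$$R=(z^2+1)\,m_\Sigma(z)\,\frac{\prod_{a\in P}(z-a)^4}{\prod_j(z-t_j)^2}.$$

**Step 4: $\operatorname{Im}\Phi\ge0$.** Let $V=\max(-\operatorname{Im}\Phi,0)$ in $\mathbb C_+$, and $V=0$ elsewhere.

Near a real point where $R$ is holomorphic, Step 2 and (BV) show that $\operatorname{Im}\Phi_+\ge0$. Hence $V$ is continuous and subharmonic near that point.

The same holds at $\infty$. Indeed, $z^{-1}\psi(-1/z)$ is a zero-flux state for the transformed sets. Its quadratic expression is $z^{-2}q(-1/z)$, and $z^2R(-1/z)$ is holomorphic at $0$.

Near each double point $\Phi$ is bounded, so $V$ extends subharmonically across that point.

It remains to treat $a\in P$ when $N=\infty$. There $V$ is subharmonic in a punctured neighbourhood of $a$, and $V\lesssim|z-a|^4|y|^{-4}$. Lemma 1 on discs of radius $|z-a|/2$ shows that $V$ is bounded. So this singularity is also removable.

Thus $V$ is subharmonic on the Riemann sphere and vanishes in $\mathbb C_-$. Hence $V\equiv0$, that is, $\operatorname{Im}\Phi\ge0$ in $\mathbb C_+$. Since $\Phi(i)=0$, we get $\Phi\equiv0$, contradicting $q\not\equiv0$. ∎

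## 6. Proof of Theorem 1(a)

We use two results of trace class scattering theory [Y, Ch. 6].

- *Birman–Entina.* If $K$ is self-adjoint and $C$ is Hilbert–Schmidt, then for each vector $G$ the limit of $C(K-s-i\varepsilon)^{-1}G$ as $\varepsilon\downarrow0$ exists in norm for a.e. $s$.
- *Pearson.* If $B,B'$ are self-adjoint, $\chi$ is bounded and $B\chi-\chi B'$ is trace class, then $e^{i\theta B}\chi e^{-i\theta B'}P_{ac}(B')$ converges strongly as $\theta\to+\infty$.

**Lower bound when some double point is not isolated.** Let $p$ range over $e^{-z^2}\mathbb C[z]^2$. This space has countably infinite dimension and meets $\mathcal X$ only in $0$. Put $F_\varepsilon=(K-s-i\varepsilon)^{-1}G_p$.

For a.e. $s$ and all $p$, the functions $CF_\varepsilon$ converge in $\mathcal X$, and by Fatou's theorem $\varepsilon\|F_\varepsilon\|^2\to\pi|\widehat G_p(s)|^2$. Here $\widehat G_p(s)\in\mathbb C^{n_{ac}(s)}$ represents the absolutely continuous part of $G_p$, and is chosen linear in $p$.

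If $n_{ac}(s)<\infty$ for such an $s$, choose $p\ne0$ with $\widehat G_p(s)=0$. Since $(K-s)F_\varepsilon-G_p=i\varepsilon F_\varepsilon$, Lemma 3 applies to $\psi=p+\lim CF_\varepsilon\not\equiv0$. This contradicts the presence of a non-isolated double point. Hence $n_{ac}=\infty$ a.e.

**Lower bound for isolated double points.** Take finitely many such points $t_j\in\mathbb R$. Near $t_j$, the pair $(E,J)$ agrees with a pair $(E_j,J_j)$ of half-lines ending at $t_j$. Let $B_j$ be the corresponding operator on $L^2(J_j)$.

In the variable $\log|x-t_j|$, the operator $B_j$ is the Fourier multiplier $b(\xi)=\tanh^2\pi\xi$ if $E_j=J_j$, and $b(\xi)=\cosh^{-2}\pi\xi$ otherwise. In both cases, $b$ maps each of the half-lines $\{b'<0\}$ and $\{b'>0\}$ diffeomorphically onto $(0,1)$.

Choose cutoffs $\chi_j$ equal to $1$ near $t_j$, with small disjoint supports. By (2), $B\chi_j-\chi_jB_j$ is trace class. So the intertwining operators
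$$W_j=\operatorname*{s-lim}_{\theta\to+\infty}e^{i\theta B}\chi_je^{-i\theta B_j}$$
exist. By stationary phase, $e^{-i\theta B_j}h$ concentrates at $t_j$ if $h$ has frequencies in $\{b'<0\}$. It concentrates at $\infty$ if $h$ has frequencies in $\{b'>0\}$. Thus $W_j$ is isometric on the first subspace and zero on the second.

The ranges of the $W_j$ are mutually orthogonal, because the supports of the $\chi_j$ are disjoint. Each range carries simple Lebesgue spectrum on $(0,1)$. Therefore $n_{ac}\ge N$.

**Upper bound.** Let $M+N=2k<\infty$, and choose $\Sigma$ as in §5, with $\infty\notin\partial\Sigma$. Let
$$r=\pm(1+x^2)^{-k}\prod_{a\in\partial\Sigma}(x-a)$$
be positive on $\Sigma$ and negative off it. Put $\mathcal V=\operatorname{span}\{(x+i)^{-j}:1\le j\le k\}$, so that $H\mathcal V=\mathcal V$.

Write $r=\text{const}+r_1+\bar r_1$ with $r_1\in\mathcal V$. Then $[H,r]=[H,r_1]+[H,r_1]^*$, and $[H,r_1]$ has range in $\mathcal V$. Hence
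$$\langle rHf,g\rangle=\langle Hrf,g\rangle\quad\text{for }f,g\perp\mathcal V.\tag{8}$$

Let $\mathcal L$ consist of the vectors of $\mathcal H_0$ orthogonal to the $K$-cyclic subspaces of all $(1_Jh,0)$ and $(0,1_Eh)$ with $h\in\mathcal V$. It suffices to show that $\mathcal L=0$, for then $2k$ vectors generate $\mathcal H_0$.

Let $S_1,S_2$ be the compressions to $\mathcal L$ of $r\oplus0$ and $0\oplus r$. By (8), $S_2K=KS_1$ on $\mathcal L$. Taking adjoints gives $KS_2=S_1K$. So $S_1$ commutes with $K^2$, hence with the positive operator $K|_{\mathcal L}$, and $S_1=S_2=:S$. This operator is positive and injective, because $r>0$ on $E$.

If $\Sigma\subset J^c$, then $S=S_1\le0$, so $\mathcal L=0$. If $\Sigma=E$, then (8) gives
$$\langle rf,f\rangle=\langle rHf,Hf\rangle\le\langle rAf,Af\rangle\quad\text{for }(f,g)\in\mathcal L .$$
That is, $S(1-K^2)\le0$. The two factors commute and are positive and injective, so again $\mathcal L=0$. ∎

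## 7. Proof of Theorem 2

Here $M<\infty$. If $N=\infty$, Theorem 1 gives the result. So let $N<\infty$. Then $E$ and $J$ are multi-intervals, and we may assume that $\infty$ is not an endpoint.

Near any point outside $\mathcal D$, the pair $(E,J)$ agrees with a pair in which one set is $\emptyset$ or $\mathbb R$. For that pair, $B'$ is a projection and the spectrum of $K'$ lies in $\{0,\pm1\}$. If a cutoff $\chi$ is supported in such a neighbourhood, then (2) shows that $\chi B-B'\chi$ is compact and that $\|K'\chi F-\chi KF\|\lesssim\|CF\|_{\mathcal X}$.

By a partition of unity, every cutoff $\chi$ vanishing near $\mathcal D$ therefore satisfies
$$\chi(B-B^2)\text{ is compact},\qquad\|\chi F\|\lesssim\|(K-s)F\|+\|CF\|_{\mathcal X}.\tag{9}$$
The estimate is uniform for $s$ in compact subsets of $(0,1)$.

**Absolutely continuous part.** Construct $W_j$ for all $N$ double points. Let $h$ be an absolutely continuous vector of $B$ orthogonal to their ranges. By Pearson's theorem, $e^{i\theta B_j}\chi_je^{-i\theta B}h$ converges, and its limit is $W_j^*h=0$.

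Also $(1-\sum\chi_j)e^{-i\theta B}h\to0$. This follows from (9), since $B-B^2$ has dense range in the absolutely continuous subspace. Hence $h=0$, and $n_{ac}=N$.

**Singular part.** Let $\psi\in\mathcal N_s$, with $F_\varepsilon$ as in (4). By (9) applied to differences, $F_\varepsilon$ converges in $L^2$ outside every neighbourhood of $\mathcal D$. By (BV), it converges in distributions to $F=\frac i2(\psi_+-\psi_-)$. By (6), $F$ is a bounded function near $\mathcal D$. It follows that
$$F\in\mathcal H,\qquad CF=\psi,\qquad\|F\|\lesssim\|\psi\|_{\mathcal X}.$$
By (2), $\chi HF_\varepsilon\to\chi HF$ for cutoffs $\chi$ vanishing near $\mathcal D$. Therefore $KF=sF$.

Thus $\mathcal N_s=C\ker(K-s)$, which is nonzero for only countably many $s$. By Lemma 2 there is no singular continuous spectrum.

Moreover, $\|F\|\lesssim\|CF\|_{\mathcal X}$ holds uniformly for all eigenvectors with eigenvalues in a compact subset of $(0,1)$. Since $C$ is compact, every orthonormal family of such eigenvectors is finite. The multiplicity bound is Theorem 1(b). ∎

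## 8. Proof of Theorem 3

### (a) Eigenvalues of maximal multiplicity

Put $k=\frac12(M+N)$ and $d=\frac12(M-N)$. Apart from its unmixed gaps, the pattern consists of $2k$ arcs, alternately of type $E$ and $J$. Each of the $2k$ junctions between them is a double point or a mixed gap. We first construct the ratio $w=-\psi_2/\psi_1$ of the desired eigenfunction, and obtain the sets from it.

**An annulus.** Let $\Gamma_E=\{\operatorname{Im}w=1/s\}\cup\{\infty\}$. Let $\Gamma_J$ be its image under $w\mapsto-1/w$, which is the circle with diameter $[0,is]$. Since $s<1$, these two circles bound a closed annulus $\mathcal A$ in the sphere. The segments $[0,+\infty]$ and $[-\infty,0]$ are crosscuts of $\mathcal A$ joining the two circles.

Put $\Pi(w)=s(w^2-1)-2iw$. Direct computation gives:

- The zeros $i(1\pm\sqrt{1-s^2})/s$ of $\Pi$ lie outside $\mathcal A$. So $|\Pi(w)|\asymp1+|w|^2$ on $\mathcal A$.
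- $\Pi>0$ on $\Gamma_E$, and $\Pi(w)/w^2=-\Pi(-1/w)<0$ on $\Gamma_J$.
- From $\infty$ to $0$, the argument of $\Pi$ changes by $-\pi$ along one crosscut and by $+\pi$ along the other.

**The sets.** Let $\varpi:\overline{\mathbb D}\setminus\{\pm1\}\to\mathcal A$ be the universal covering, holomorphic in the unit disc $\mathbb D$. Put $w_0(\zeta)=\varpi(\zeta^k)$. The $2k$th roots of unity divide the unit circle into arcs that $w_0$ maps alternately to $\Gamma_E$ and $\Gamma_J$. Identify these roots with the junctions of the pattern.

Arbitrarily near each root there are lifts of both crosscuts, each cutting that root off from the rest of the disc. At every root corresponding to a mixed gap, remove the piece cut off by one such lift. Choose the lift so that $\arg\Pi(w_0)$ increases by $\pi$ along it, when the boundary of the remaining domain is traversed positively.

If the cuts are close enough to the roots, each remaining circular arc contains as many points with $w_0\in\{0,\infty\}$ as we wish. For each unmixed gap, make a short slit starting at one such point of the appropriate arc, along a lift of $[0,+\infty]$. Take the slits disjoint.

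The resulting domain $\Omega$ is simply connected. Let $\varphi:\mathbb C_+\to\Omega$ be a conformal map. By Carathéodory's theorem it extends continuously to the boundary. Normalize it so that $\varphi(\infty)$ lies inside a circular side of type $E$.

Put $w=w_0\circ\varphi$. Let $E$ and $J$ be the preimages of the circular sides mapped to $\Gamma_E$ and $\Gamma_J$ respectively. This pair has the prescribed pattern, and $w$ is real on its gaps.

**The eigenfunctions.** Let $\omega=1$ on $E$, $\omega=-1$ on $J$, and $\omega=\Pi(w)/|\Pi(w)|$ on the gaps. This function is continuous except for a change of sign at each double point. Hence
$$\omega(x)\operatorname{sgn}\prod_{t\in\mathcal D}(x-t)=e^{i\vartheta(x)}$$
with $\vartheta$ continuous on $\mathbb R$ and locally constant on $E\cup J$. The increment of $\vartheta$ is $\pi$ over each mixed gap. It is $0$ over each unmixed gap, because a slit is traversed in both directions. So $\vartheta(x)+M\arg(x+i)$ is continuous on $\widehat{\mathbb R}$.

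Let $\Theta$ be holomorphic in $\mathbb C_+$, with imaginary part equal to the Poisson integral of this function. Zygmund's theorem on conjugates of continuous functions [G, Ch. III] gives $e^{\Theta/2}/(z+i)\in H^2(\mathbb C_+)$. Define
$$Q=e^\Theta(z+i)^{-M}\prod_{t\in\mathcal D}(z-t),\qquad\psi_1=\big(Q/\Pi(w)\big)^{1/2},\qquad\psi_2=-w\psi_1 .$$
Then $|\psi|^2\asymp|Q|\lesssim|e^\Theta|\,|z+i|^{-2d}$. So $z^j\psi\in H^2(\mathbb C_+)$ for $0\le j<d$.

Since $Q/|Q|=\omega$ a.e. on $\mathbb R$, the boundary values satisfy:

- on the gaps, $\psi_1$ and $\psi_2$ are real;
- on $E$, $\psi_1$ is real and $\operatorname{Im}\psi_2=-\psi_1/s$;
- on $J$, $\psi_2$ is real and $\operatorname{Im}\psi_1=\psi_2/s$.

Put $F=-\operatorname{Im}\psi_+$, so that $HF=\operatorname{Re}\psi_+$. The three conditions say that $F\in\mathcal H$ and $KF=sF$. The same holds for $x^jF$ with $0\le j<d$. The multiplicity is thus at least $d$, and by Theorem 1(b) it equals $d$. ∎

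### (b) Infinitely many embedded eigenvalues

Compose $A$ with the reflection $x\mapsto-x$. This gives the self-adjoint operator $\Gamma$ on $L^2(E)$ with kernel $\frac1{\pi(x+t)}$, and $|\Gamma|\cong|A|=T$.

The formula $(x+t)^{-1}=\int_0^\infty e^{-\tau(x+t)}d\tau$, valid for $x,t>0$, shows that the block of $\Gamma$ on $L^2(0,1)$ is positive. After reflection, it also shows that the block on $L^2(-3,-2)$ is negative definite.

All blocks except the first have bounded kernels. So $\Gamma$ is a compact perturbation of a nonnegative operator, and its negative spectrum is discrete. That spectrum is infinite, because $\Gamma$ is negative definite on an infinite-dimensional subspace. Hence $T$ has infinitely many eigenvalues. Since $N=1$, they are embedded in the absolutely continuous spectrum $[0,1]$. ∎

### (c) Instability

The configurations for which $T$ has an eigenvalue form a Borel set (see §9). By Fubini's theorem, it suffices to prove the following: if one double point $t$ moves while the other endpoints stay fixed, then $T$ has an eigenvalue for only countably many $t$.

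For each such $t$, choose a real unit eigenvector with $Y(t)Z(t)\ne0$ in (5). To see that this is possible, note that $v=u^*$ for real $F$, so $Y$ and $Z$ vanish at $t$ to the same finite order. If that order is positive, then $CF/(z-t)\in H^2(\mathbb C_\pm)$. So $F/(x-t)$ is again an eigenvector, and the order drops by one.

Suppose there are uncountably many such $t$. By separability, there is a convergent sequence $(t_n,s_n,F_n)\to(t,s,F)$ of the chosen triples, whose limit is also a chosen triple, with $\delta=|t_n-t|>0$. By (6) and Vitali's theorem, $Y_n\to Y$ and $Z_n\to Z$ uniformly near $t$.

As in (7), $\det(CF_n,CF)=Ch$, where
$$h=f_nHg+gHf_n-g_nHf-fHg_n,\qquad\int h=0.$$
Outside the interval between $t$ and $t_n$ we have $h=(s_n-s)F_n\cdot F$. Inside it, $|h|+|F_n\cdot F|=O(\delta)$ by (6). Since $\langle F_n,F\rangle\to1$, we obtain $s_n-s=O(\delta^2)$, and then $\|h\|_1=O(\delta^2)$.

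Put $\eta=\delta^{2/3}$. On the disc $|z-t-i\eta|\le\eta/2$, the functions $u,v,u_n,v_n$ all have modulus $\asymp\eta^{1/2}$, and $u_nv-v_nu=O(\delta^2/\eta)$. Hence
$$\frac{u_nv}{v_nu}=1+O(\delta^2/\eta^2)$$
on this disc. By Cauchy's estimate, the logarithmic derivative of this quotient at $z=t+i\eta$ is $O(\delta^2/\eta^3)=O(1)$.

By (5), however, the same logarithmic derivative equals
$$\frac{2i\kappa\mu_n}{z-t_n}-\frac{2i\kappa\mu}{z-t}+O(1).$$
Since $\mu_n-\mu=O(\delta^2)$, its modulus is asymptotic to $2\mu\delta/\eta^2\to\infty$. This is a contradiction. Theorem 2 now completes the proof. ∎

## 9. Proof of Theorem 4

Regard $B=-1_JH1_EH1_J$ as an operator on $L^2(\mathbb R)$. It depends strongly continuously on $(E,J)$. By Simon's theorems [S, §1], each of the following conditions defines a $G_\delta$ set:

1. $B$ has no eigenvalue in $(0,1)$;
2. the spectrum of $B$ contains $(0,1)$;
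3. $B$ has no absolutely continuous spectrum in $(0,1)$.

By Baire's theorem it remains to check that each of these sets is dense.

(a) Pairs of multi-intervals without common endpoints are dense, and they satisfy condition 3 by Theorem 2. Now alter such a pair on a tiny interval, filling it with many alternating intervals of $E\setminus J$ and $J\setminus E$. This adds at most two points to $\partial(E\triangle J)$ and makes $N$ as large as we wish. In particular we can arrange $N\ge\max(M,1)$. The altered pair then satisfies conditions 1 and 2 by Theorem 1.

(b) Sequences that are eventually $0$ are dense. They give multi-intervals with $N=0$, which satisfy condition 3. Sequences that are eventually $1$ are also dense. They give $N=M=1$, so conditions 1 and 2 hold by Theorem 1. ∎
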